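\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\g}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\ty}{\mathfrak t}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}

\title{Vertex cuts of any size in commutative graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homology of Kontsevich's commutative graph complex is known to survive the removal of all graphs that can be cut at one or two vertices. We prove a theorem of this kind for cuts of any bounded size. Given $k$ and $\varepsilon>0$, one may also remove every graph that can be cut at $k$ or fewer vertices into two sides of sufficiently large rank. In rank $n$, this leaves the homology unchanged in all degrees above $(1+\varepsilon)n$ plus a constant. The homology lies in degrees $n+1,\dots,2n-2$, so these are nearly all of the relevant degrees. The theorem holds with coefficients in any rational representation of $\Out(F_n)$. Examples show that neither the condition on the sides nor the restriction on the degree can be dropped.
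\end{abstract}

\section{Introduction}

Kontsevich's commutative graph complex \cite{Ko} is spanned by oriented connected graphs whose vertices have valence at least three. The degree of a graph is its number of vertices, and its boundary is the sum of the graphs obtained by collapsing one non-loop edge. There are two classical notions of orientation. With the odd one, the homology contains the weight systems of finite type invariants of homology $3$-spheres. With the even one, it gives the top weight cohomology of the moduli spaces of curves \cite{CGP}.

Both versions come from Outer space $X_n$ and its simplicial closure $\overline X_n$ \cite{CV}. For a rational representation $V$ of $\Out(F_n)$, put
$$\g^{(n)}_V=C_*(\overline X_n,\partial\overline X_n)\otimes_{\Out(F_n)}V,$$
graded by the number of vertices. The determinant representation gives the rank $n$ part of the odd complex, and the trivial representation gives that of the even complex. In these two cases, for $n\ge3$, the homology lies in degrees $n+1,\dots,2n-2$ \cite{W1}.

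Conant, Gerlits and Vogtmann \cite{CGV} proved that dividing out the graphs with a cut vertex does not change the homology. Willwacher and \v Zivkovi\'c \cite{WZ} removed multiple edges, and Willwacher \cite{W2} removed all two-vertex cuts. Br\"uck \cite{Br} studied these reductions on Outer space itself. The sequence has so far stopped there. Willwacher observed that the literal analogue for $4$-connected graphs is false, since the neighbors of a trivalent vertex form a cut, and Br\"uck left open whether this obstacle can be circumvented.

In this paper we continue the sequence by requiring both sides of the cut to be large. A \emph{$j$-cut} of a graph $G$ is a decomposition $G=A\cup B$ into two subgraphs, the \emph{sides}, with no common edge and at most $j$ common vertices. The \emph{rank} of a graph is its first Betti number. Collapsing an edge turns a $j$-cut into a $j$-cut and does not lower the rank of either side. So for any positive integers $m_1,\dots,m_k$ there is a subcomplex $\D^{(n)}_V\subset\g^{(n)}_V$ spanned by the graphs which, for some $j\le k$, have a $j$-cut with both sides of rank at least $m_j$. The theorems of \cite{CGV} and \cite{W2} concern the sequences $(1)$ and $(1,1)$. In Sections 2 to 6 we prove

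\begin{theorem}\label{main}
Let $k\ge3$ and $\varepsilon>0$. Put $m_1=m_2=1$, and let each of $m_3,\dots,m_k$ be sufficiently large in terms of $k$, $\varepsilon$ and its predecessor. Then there is a constant $c_0$ such that, for all $n\geq 2$ and all $V$, the quotient map
$$\g^{(n)}_V\longrightarrow \g^{(n)}_V/\D^{(n)}_V$$
is an isomorphism on homology in every degree $d\ge(1+\varepsilon)n+c_0$.
\end{theorem}

The $m_j$ do not depend on $n$. Thus, in the graphs that remain, every $k$-cut has a side of bounded size. Such graphs are called \emph{unbreakable} in algorithmic graph theory \cite{CLPPS}. In top degree the theorem says that, for large $n$, the space of connected trivalent graphs modulo the AS and IHX relations has a presentation whose generators and relations all come from graphs outside $\D$. It also gives

\begin{corollary}\label{tw}
Given $w$ and $\varepsilon>0$, there is a constant $c_0$ such that every cycle of $\g^{(n)}_V$ of degree at least $(1+\varepsilon)n+c_0$ which is supported on graphs of treewidth at most $w$ is a boundary. In particular, no nonzero weight system of large rank is supported on such graphs.
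\end{corollary}

The main difficulty is that cuts with three or more vertices overlap and cross, so that a homotopy which acts at one cut disturbs the others. In Sections 2 to 4 we deal with this for graphs with labelled vertices. We show that prescribing the sizes of the minimum cuts between those vertices confines the homology to low degrees (Theorem \ref{types}). In Section 5 we reduce the large cuts to this case by labelling at most a small multiple of $n$ vertices. Section 6 adds the remaining $1$-cuts and $2$-cuts. Finally, in Section 7 we show that the theorem fails in degree $n+1$, and that $m_k$ must grow at least quadratically with $k$.

\medskip
\noindent{\bf Remark.} Our $m_j$ grow like a tower of exponentials, and we do not know the optimal growth. Nor do we know whether the term $\varepsilon n$ is needed.

\section{Graphs with ports}

A \emph{graph with ports} is a finite graph $L$ with $r$ distinct labelled vertices, the \emph{ports}, all other vertices having valence at least $3$. Each port has a prescribed \emph{kind}: it is \emph{isolated} (valence $0$), \emph{free} (valence at least $1$) or \emph{anchored} (valence at least $2$). Apart from the connected graphs without ports considered above, we require every component to contain a port. A \emph{collapse} contracts a non-loop edge that does not join two ports. From now on we grade by
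$$\delta(L)=2\,\#\{\text{vertices}\}-\#\{\text{edges}\}.$$
A collapse lowers $\delta$ by one. A connected graph of rank $n$ with $d$ vertices has $\delta=d-n+1$.

A \emph{family} $\F$ is a set of isomorphism classes of graphs with given ports, such that every graph in a sequence of collapses between two members is a member. A \emph{coefficient system} $V$ is a functor to rational vector spaces, defined on all graphs with these ports and on homotopy classes of homotopy equivalences relative to the ports. We form the complex
$$C(\F;V)=\bigoplus_{L\in\F}\big(V(L)\otimes\det\Q^{E(L)}\big)_{\operatorname{Aut}L},$$
whose boundary is the sum of the collapses that stay in $\F$. It splits by Euler characteristic into summands involving finitely many graphs. The same definition applies to graphs with extra data that collapses carry along. Let $\tp\F$ be the supremum of the degrees in which $H_*(\F;V)\ne0$ for some $V$.

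\begin{lemma}\label{rules}
\begin{enumerate}
\item[(a)] Suppose that a function from $\F$ to a poset is monotone under collapses, with level sets $\F_a$. Then $\tp\F\le\sup_a\tp\F_a$, and
$$\tp\F_b\le\max\big(\tp\F,\ 1+\sup\nolimits_{a\ne b}\tp\F_a\big).$$
\item[(b)] Ordering a finite set of data that collapses carry along bijectively does not decrease $\tp$.
\item[(c)] If $\F$ is obtained by gluing all members of $\F_1$ to all members of $\F_2$ along a set $Z$ of ports, which remain ports, then $\tp\F\le\tp\F_1+\tp\F_2-2|Z|$.
\item[(d)] Let $P(L)$ be a finite cell complex, functorial for the isomorphisms and collapses of $\F$. There is a spectral sequence from $H_*(\F;V\otimes H_*P)$ to the homology of $C(\F;V\otimes C_*P)$. If every $P(L)$ is contractible, the latter is $H_*(\F;V)$.
\item[(e)] Let $\F=\F'\sqcup\F''$. Suppose that collapsing a distinguished edge gives a bijection $\F'\to\F''$ preserving automorphism groups, and that no other collapse passes between the two parts. Then $C(\F;V)$ is acyclic.
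\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the long exact sequences of the filtration. In (b), the original complex is a retract of the new one, since we work over $\Q$. Parts (c) and (d) are spectral sequences of double complexes; for (c), note that $L\mapsto H_q(\F_2;V(L\cup-))$ is a coefficient system. In (e), the complex is the cone of an isomorphism.
\end{proof}

We will use (d) to \emph{mark points}. Let $P(L)$ be a subcomplex of a power or symmetric power of $L$, with the following cells. A cell is a subdivision of $L$ together with a placement of the marks at its vertices, such that every new vertex is marked. Its dimension is the number of new vertices, which is the increase in $\delta$. Collapsing the pieces of a subdivided edge gives the boundary of the cell. Hence $C(\F;V\otimes C_*P)$ is the edge collapse complex of the marked, subdivided graphs. Once we filter by the coincidences among marks and ports, the marks that are not at old ports become new anchored ports.

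For a set $Z$ of vertices, a \emph{$Z$-lobe} is the closure of a component of the topological space $L\setminus Z$. Its \emph{attachments} are its vertices in $Z$. Its \emph{weight} is its number of edges minus its number of vertices outside $Z$. When $Z$ is the set of ports we simply say \emph{lobe}. Lobes have positive weight, and a collapse can only break a lobe into several, with the same total weight.

The next lemma adapts the standard homotopy at an external vertex \cite{LV} and the degree bound for internally connected graphs \cite{SW}.

\begin{lemma}\label{lobes}
Let $\F$ be a family of connected graphs with $r$ ports, at least one of them free. If membership in $\F$ depends only on the weights and attachments of the lobes, then $\tp\F\le2r$.
\end{lemma}

\begin{proof}
First let $\F$ consist of all graphs with a single lobe of a given weight. We prove $\tp\F\le2r-1$ by induction on the weight. Fix a free port $x$. Let $\mathcal J$ consist of the graphs in which $x$ is univalent and either the graph is a single edge, or collapsing the edge at $x$ produces several lobes. It spans a subcomplex. Outside $\mathcal J$, collapsing the edge at $x$ matches the graphs in which $x$ is univalent with the others, so Lemma \ref{rules}(e) applies.

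A single edge has $\delta=2r-1$. The rest of $\mathcal J$ is, after lowering $\delta$ by one, the family of graphs with at least two lobes, all attached to $x$. Filter by the number of lobes and order the lobes. We obtain families glued from single-lobe families of smaller weight, where a port that lies in two lobes is free in each. By induction and Lemma \ref{rules}(c), these have $\tp\le2r-2$. This completes the induction.

For general $\F$, filter by the number of lobes in the same way. Every lobe then has a free port, because the graph is connected.
\end{proof}

\section{Minimum cuts}

Fix $k\ge3$. A \emph{separation} of $L$ is a function $\phi$ from the vertices to $\{-,0,+\}$ such that no edge joins a negative vertex to a positive one. Its \emph{order} $|\phi|$ is the size of its zero set $Z(\phi)$. Let $M(\phi)$ be the subgraph induced on $\{\phi\le0\}$, and define the \emph{weight}
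$$w(\phi)=|\phi|-\chi(M(\phi)).$$
The pointwise minimum and maximum of two separations are separations, and
\begin{equation}\label{modular}
|\min(\phi,\psi)|+|\max(\phi,\psi)|=|\phi|+|\psi|.
\end{equation}
A separation descends along an edge contraction: the new vertex gets the value $0$ if either end had it, and the common value otherwise. The order does not increase. If it is unchanged, the weight does not decrease.

A \emph{trace} is a function $\tau$ from the ports to $\{-,0,+\}$, with level sets $\tau^-,\tau^0,\tau^+$. A separation is \emph{admissible} for $\tau$ if $\phi(x)\in\{\tau(x),0\}$ at every port $x$. It is \emph{optimal} if, in addition, its order is as small as possible. Let $\kappa(\tau)$ be the smaller of this order and $k+1$. By \eqref{modular} there is a least optimal separation $\phi_\tau$. When $\kappa(\tau)\le k$, put
$$M_\tau=M(\phi_\tau),\qquad \omega(\tau)=\dim H_1(M_\tau,Z(\phi_\tau)),\qquad i(\tau)=\kappa(\tau)-|\tau^0|.$$
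The difference $\omega(\tau)-w(\phi_\tau)$ is the number of components of $L$ with all ports in $\tau^-$, and this number is determined by the function $\kappa$.

If $L$ is connected and its ports are anchored, we also allow \emph{partial} traces, defined on a nonempty set of ports. A partial trace has the same $\phi_\tau$ as its least extension with the same value of $\kappa$. So, once $\kappa$ is known, it can be replaced by a trace.

\begin{lemma}\label{arcs}
The separation $\phi_\tau$ has maximal weight among the optimal separations. The optimal separations of maximal weight, on $L$ and its subdivisions, are obtained by sliding each zero $x$ of $\phi_\tau$ along an arc $I_x\subset M_\tau$, possibly a point. These arcs are disjoint.
\end{lemma}

\begin{proof}
Let $\psi\le\phi$ be optimal. Every component of $M(\psi)$ meets $M(\phi)$. Otherwise we could make $\psi$ positive on it, so by optimality it has no zeros. It would then be a component of $L$ on which $\psi=-$ and $\phi=+$, which the trace forbids. It follows that $w(\psi)\ge w(\phi)$, with equality only if $M(\psi)$ is obtained from $M(\phi)$ by attaching disjoint trees $K_z$, one at each $z\in Z(\phi)$.

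Suppose equality holds. A leaf of $K_z$ other than $z$ is a zero of $\psi$, for otherwise it would be a univalent port with $\psi=-$ and $\phi=+$. If $K_z$ is a point, then $\psi(z)=0$, for otherwise we could make $\phi(z)$ negative. Since $|\psi|=|\phi|$, each $K_z$ contains exactly one zero of $\psi$. So it is an arc from $z$ to that zero, with bivalent interior vertices.

Now take $\psi=\phi_\tau$. Let $I_x$ be the longest arc starting at $x$ along which $M_\tau$ can be retracted in this way without violating the trace. If two of these arcs met, we could lower the order.
\end{proof}

Consequently $\kappa$ and $\omega$ are unchanged by subdivision. A collapse does not increase $\kappa$, and if it preserves $\kappa$ it does not decrease $\omega$. If it also preserves $\omega(\tau)$, it maps the arcs $I_x$ into distinct arcs of the new graph.

\begin{lemma}\label{glue}
Let $L=C\cup D$, where $C\cap D$ is a set $Z$ of vertices. Take as ports of $C$ and $D$ the points of $Z$ and the ports of $L$ that they contain. Then $\kappa_C$ and $\kappa_D$ determine $\kappa_L$. For each $\tau$ with $\kappa_L(\tau)\le k$, they also determine traces $\tau_C,\tau_D$ and an integer $a\ge0$ such that
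$$M_\tau=M_{\tau_C}\cup M_{\tau_D},\qquad \omega(\tau)=\omega(\tau_C)+\omega(\tau_D)+a,\qquad i(\tau_C)+i(\tau_D)\le i(\tau).$$
If the last inequality is an equality, then $\tau_C^0\subset\tau^0$.
\end{lemma}

\begin{proof}
Consider triples $(\eta,\phi_C,\phi_D)$. Here $\eta\colon Z\to\{-,0,+\}$ takes the value $\tau(z)$ or $0$ at each port $z$ of $L$, and $\phi_C,\phi_D$ are admissible for the traces given by $\eta$ on $Z$ and by $\tau$ elsewhere. Define the cost to be $|\phi_C|+|\phi_D|-|\eta^0|$. An admissible separation of $L$ restricts to a triple whose cost is its order. Conversely, a triple glues to an admissible separation of order at most its cost, with a zero wherever $\phi_C$ or $\phi_D$ has one. The cost is at least $|\phi_C|$ and at least $|\phi_D|$. So $\kappa_L$ is determined.

By \eqref{modular} there is a least triple of minimal cost. Its $\eta$ is determined by $\kappa_C$ and $\kappa_D$, and defines $\tau_C$ and $\tau_D$. Its separations are $\phi_{\tau_C}$ and $\phi_{\tau_D}$. They glue to an optimal $\phi$, and minimality of the triple gives $\eta\le\phi|_Z$. Thus all three separations are nonpositive at the same points of $Z$, namely those with $\eta\le0$. Minimality also shows that $M(\phi)\supset M_\tau$. Hence $M_\tau=M(\phi)=M_{\tau_C}\cup M_{\tau_D}$.

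Comparing Euler characteristics gives the formula for $\omega$. We have $a\ge0$ because the relative cycles of $M_{\tau_C}$ and $M_{\tau_D}$ are relative cycles of $(M(\phi),Z(\phi))$ with disjoint edge supports. Finally,
$$i(\tau_C)+i(\tau_D)=\kappa_L(\tau)-|\tau^0\cup\eta^0|.\qedhere$$
\end{proof}

A \emph{type} $\ty$ is the family of all graphs with given ports, a given function $\kappa$, and given values of $\omega$ on a given list of traces with $\kappa\le k$. Its \emph{complexity} $p(\ty)$ is a sum over the list, to which $\tau$ contributes $i(\tau)$ if $\omega(\tau)=0$ and $2i(\tau)$ otherwise. The type is \emph{free} if every component that has an edge contains a free port.

\begin{lemma}\label{split}
Let $\tau$ be in the list of $\ty$. Then $\tp\ty\le\sup(\tp\ty_C+\tp\ty_D)$, where $(\ty_C,\ty_D)$ ranges over pairs of types with the following properties.
\begin{enumerate}
\item Their sets of ports are $\tau^-\cup Z$ and $\tau^+\cup Z$, where $|Z|=\kappa(\tau)$.
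\item Their lists consist of the traces $\sigma_C$ and $\sigma_D$ for $\sigma$ in the list of $\ty$, and $i(\tau_C)=\omega(\tau_D)=0$. The sum $p(\ty_C)+p(\ty_D)$ is at most $i(\tau)$ plus the contribution to $p(\ty)$ of the traces other than $\tau$.
\item They are free if $\ty$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the arcs $I_x$, mark a point on each, and filter by coincidences. By Lemma \ref{rules}(a), (b) and (d), it suffices to bound $\tp$ for the resulting families. The marks form the zero set $Z$ of an optimal separation $\phi$ of maximal weight. Let $C=M(\phi)$, and let $D$ consist of the other edges and the vertices with $\phi\ge0$.

A point of $Z$ with edges on both sides is a free port of both. By optimality, any other point of $Z$ is an old port. It is isolated on one side and keeps its kind on the other. This proves (3).

Conversely, suppose that $C$ and $D$, with such ports, glue to a subdivision of a graph in $\ty$. For $\tau$, the function $\eta$ of Lemma \ref{glue} is $0$ on $Z\cap(\tau^0\cup\tau^+)$ and negative elsewhere. Hence $i(\tau_C)=0$ and $M_{\tau_C}=C$. So the pair $(C,D)$ arises from the construction exactly when $\omega(\tau_D)=0$. Now filter by $\kappa_C$ and $\kappa_D$, and then by the numbers $\omega(\sigma_C)$ and $\omega(\sigma_D)$. By Lemma \ref{glue}, each level is glued from two types satisfying (2). Apply Lemma \ref{rules}(c).
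\end{proof}

\section{Graphs of a given type}

\begin{theorem}\label{types}
There is a constant $c$, depending only on $k$, such that $\tp\ty\le c(r+p)$ for every free type $\ty$ with $r\ge1$ ports and complexity $p$.
\end{theorem}

\begin{proof}
Call a graph or a type \emph{linked} if $\kappa$ takes its largest possible values:
$$\kappa(\tau)=\min\big(k+1,\ |\tau^0|+|\tau^-|,\ |\tau^0|+|\tau^+|\big)\quad\text{for all }\tau.$$
We reduce $\ty$ to simpler types in four cases, and then solve the recursion.

\emph{Case 1: $\ty$ is not linked.} Choose $\tau$ for which $\kappa(\tau)$ is smaller than the value above. Filter by $\omega(\tau)$ and apply Lemma \ref{split}. The types $\ty_C$ and $\ty_D$ each have fewer than $r$ ports. Together they have at most $r+2k$ ports and complexity at most $p+k$.

From now on $\ty$ is linked, so its graphs are connected. If a listed trace has $|\tau^-|\ge|\tau^+|$, then $M_\tau=L$. Its condition only selects a direct summand by Euler characteristic, and we delete it. So we may assume that every listed trace has $i(\tau)=|\tau^-|<|\tau^+|$. When we apply Lemma \ref{split} to such a trace, $\ty_C$ has at most $\min(r-1,2k)$ ports and $\ty_D$ has at most $r$.

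\emph{Case 2: $p=0$.} Each listed trace has $\tau^-=\emptyset$, and $\omega(\tau)$ is the total weight of the lobes attached within $\tau^0$. The family of all connected graphs with these values has $\tp\le2r$ by Lemma \ref{lobes}, or trivially if the graph is a point. Filter it by $\kappa$. By Lemma \ref{rules}(a), $\tp\ty\le\max(2r,1+\sup\tp\ty')$, where $\ty'$ runs over unlinked free types with $r$ ports and complexity $0$.

\emph{Case 3: some listed $\tau$ has $i(\tau)>0$ and $\omega(\tau)>0$.} Apply Lemma \ref{split}. Here $p(\ty_D)\le p-1$.

\emph{Case 4: $p>0$, and $\omega$ vanishes on every listed trace with $i>0$.} We first note a fact about any linked graph and any $\tau$ with $|\tau^-|<|\tau^+|$ and $\kappa(\tau)\le k$:
\begin{equation}\label{raise}
\text{if $\sigma$ is obtained by raising values of $\tau$ on $\tau^-$, then }\omega(\sigma)\le\omega(\tau).
\end{equation}
Indeed, changing the positive values of $\phi_\sigma$ on $\tau^-$ to $0$ gives an optimal separation for $\tau$ of no smaller weight.

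Choose a listed $\tau$ and a port $y\in\tau^-$. Let $\tau'$ be obtained from $\tau$ by setting $\tau'(y)=0$. Let $\ty'$ be the type in which the condition $\omega(\tau)=0$ is replaced by $\omega(\tau')=0$. It has complexity at most $p-1$. Filter $\ty'$ by $\omega(\tau)$, with levels $\ty'_s$. By \eqref{raise}, $\ty'_0=\ty$, so
$$\tp\ty\le\max\big(\tp\ty',\ 1+\sup\nolimits_{s>0}\tp\ty'_s\big).$$
Fix $s>0$, and pass to pairs $(C,D)$ as in the proof of Lemma \ref{split}. Since $\omega(\tau')=0$,
\begin{equation}\label{noty}
\text{no optimal separation for $\tau$ of weight $s$ vanishes at $y$.}
\end{equation}
In particular $y\notin Z$. We always have $p(\ty_D)\le p+k$. This will suffice when $D$ is unlinked or has fewer than $r$ ports. It remains to treat the pairs in which $D$ is linked and has $r$ ports.

\emph{(i) Suppose that some listed $\sigma\ne\tau$ has $\sigma(y)=-$.} We claim that $i(\sigma_D)<i(\sigma)$. Since $\omega(\sigma)=0$, Lemma \ref{arcs} shows that $M_\sigma$ is a disjoint union of arcs, one starting at each point of $\sigma^-\cup\sigma^0$. If the claim fails, Lemma \ref{glue} shows that all zeros of $\phi_{\sigma_C}$ lie in $\sigma^0$, and hence off the arc at $y$. So the component of $y$ in $C$ is entirely negative for $\phi_{\sigma_C}$ and lies in that arc. It is therefore an arc from $y$ to a point of $Z$, containing no other old port. Sliding this point to $y$ contradicts \eqref{noty}, and the claim follows.

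By \eqref{raise} applied to $D$, the condition on $\tau'_D$ follows from $\omega(\tau_D)=0$ and can be deleted. Then $p(\ty_D)\le p-1$.

\emph{(ii) Suppose that no such $\sigma$ exists.} We show that the remaining pairs form an acyclic complex; here we do not filter by the type of $C$. By Menger's theorem and the optimality of $Z$, there are disjoint paths in $C\setminus\tau^0$ joining $\tau^-$ bijectively to $Z\setminus\tau^0$. Let $z$ be the first point of $Z$ that is joined to $y$ in some such system of paths. Path systems lift along collapses, so we may filter by $z$. Note that $z$ is not an old port.

If $z$ has only one edge $e$ in $C$, the other end of $e$ is not a port of $C$. For that end lies on the path from $y$, so it could only be $y$, contradicting \eqref{noty}. Thus $e$ can be collapsed. Conversely, if $z$ has valence at least two in $C$, we can pull those half-edges off $z$ along a new edge $e$. Neither operation changes $D$, the Euler characteristic of $C$, or the endpoints of path systems. By Lemma \ref{rules}(e), it suffices to check that the glued graphs $L$ and $L/e$ have the same type.

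Contracting the paths and deleting the rest of $C$ turns either graph into $D$, and identifies the ports. Separations descend under this operation, so both graphs are linked. Both have $\omega(\tau)=s$, since $\omega(\tau_D)=0$. Let $\sigma\ne\tau$ be in the list of $\ty'_s$, and let $\phi$ be optimal for $\sigma$ on $L/e$. Suppose that $\phi(z)=0$, and let $\bar\phi$ be the induced separation of $D$.

If $\sigma(y)=0$, two zeros have been merged, so $|\bar\phi|<\kappa(\sigma)$. If $\sigma(y)=+$, then $\bar\phi$ is still admissible when this value is changed to $0$, although that change raises $\kappa$ by one. Both conclusions are impossible, as $D$ is linked. So $\phi(z)\ne0$, and $\phi$ lifts to $L$ with the same order and weight. Hence $\omega(\sigma)$ agrees on $L$ and $L/e$, as required.

\emph{The recursion.} Put $\ell=1$ for linked types and $\ell=0$ for the others. Each reduction lowers $(r,\ell,p)$ lexicographically. After repeated traces are deleted, $p\le2k\,3^r$. By induction, $\tp$ is therefore bounded on the free types with a given number of ports. Let $K\ge0$ be a bound for $r\le3k$. We show by the same induction that $\tp\ty\le(K+2)h(\ty)$, where
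$$h(\ty)=1+p+(k+1)\ell+(3k+4)\max(r-3k,0).$$
We may assume $r>3k$. In Case 1, the numbers $\max(r_C-3k,0)$ and $\max(r_D-3k,0)$ have sum at most $r-3k-1$, so $h(\ty_C)+h(\ty_D)\le h(\ty)$. In the other cases $\tp\ty_C\le K$, the types $\ty'$ and $\ty_D$ have $h\le h(\ty)-1$, and $r\le h(\ty)$. The bound follows.
\end{proof}

\begin{corollary}\label{anchored}
After increasing $c$, the same bound holds for any type of connected graphs with anchored ports whose list contains a trace $\tau$ with $i(\tau)=0$, $\omega(\tau)>0$ and $\tau^+\ne\emptyset$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{split} to $\tau$. Both $C$ and $D$ have edges, and their union is connected. So every component with an edge contains a point of $Z$ with edges on both sides. Thus $\ty_C$ and $\ty_D$ are free.
\end{proof}

\section{Graphs with large cuts}

In this section $m_1$ and $m_2$ are large as well. Put $m_0=0$ and $q_j=2^{j+1}(m_{j-1}+1)$, and assume that
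\begin{equation}\label{growth}
m_j\ge6q_j(m_{j-1}+k)\qquad(1\le j\le k).
\end{equation}
All graphs are connected of rank $n$, and all ports are anchored. Let $\D_j$ be the family of graphs which, for some $j'\le j$, have a $j'$-cut with both sides of rank at least $m_{j'}$. Membership is unaffected by subdivision, and $\D_0=\emptyset$. Counting half-edges gives the following estimate.
\begin{equation}\label{size}
\parbox{0.85\textwidth}{A side of rank $b$ of a $k$-cut has at most $3(b+k)$ edges and $3(b+k)$ vertices, once its bivalent vertices outside the cut are erased.}
\end{equation}

We first mark enough points to single out one side of each cut, in the manner of a tangle \cite{RS}. Put $T=24(m_k+k)$ and $R=3T+1$. A set $X_0$ of ports is \emph{spread} if $T<|X_0|\le R$ and each open edge of the unsubdivided graph contains at most three of its points. By \eqref{size}, any side of a $k$-cut that contains half of a spread set has rank at least $m_k$. A \emph{spread type} is a type with a chosen set $X_0$ that is spread in each of its graphs.

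The next lemma is the reason for allowing all coefficient systems. Spectral sequences for forgetting marked points are used in a similar way in \cite{BCGY}.

\begin{lemma}\label{spread}
Let $n\ge R$. For graphs without ports, $\tp\D_k\le\sup\tp(\ty\cap\D_k)$, where $\ty$ runs over the spread types with at most $R$ ports and complexity $0$.
\end{lemma}

\begin{proof}
We may assume $t=\tp\D_k$ is finite. Choose $V$ with $H_t(\D_k;V)\ne0$. For a functorial cell complex $P$, write $\mathbb H(P)$ for the homology in degree $t+R$ of
$$C\big(\D_k;\ V\otimes(\Lambda^RH_1)^*\otimes C_*P\big).$$
Let $S(G)=\Sym^RG$, and let $S'\subset S$ consist of the configurations with fewer than $R$ distinct points. Both are homotopy functors, so their homology groups are coefficient systems. Since $\dim S'<R$, Lemma \ref{rules}(d) gives $\mathbb H(S')=0$. On the other hand, $\dim S=R$ and $H_RS=\Lambda^RH_1\ne0$. The trivial system is a summand of $(\Lambda^RH_1)^*\otimes\Lambda^RH_1$, so the corner of the spectral sequence gives $\mathbb H(S)\ne0$.

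Let $N'\subset S$ be the union of the spaces $\Sym^RK$, where $K$ is a union of at most $T$ closed cells of $G$. Let $S_0\subset S$ consist of the configurations with at most one point, counted with multiplicity, in each open edge. The chain complex of $S_0\cap\Sym^RK$ is the graded symmetric power of $C_*K$, so its inclusion in $\Sym^RK$ is a rational homology isomorphism. By Mayer--Vietoris, so is $S_0\cap N'\subset N'$. Since $3T<R$, we have $S_0\cap N'\subset S'$. Hence $\mathbb H(N')\to\mathbb H(S)$ is zero.

Consider a cell of $S$, with set of marked vertices $X$. Call a point of $X$ \emph{enclosed} if it is bivalent and its neighbors are two distinct points of $X$. Let $a$ be $|X|$ minus the number of edges joining two enclosed points. A contraction that merges no marks preserves all such edges, and one that merges two marks destroys at most one. So the cells with $a\le T$ form a functorial subcomplex $N$. It lies in $N'$, because $X$ meets at most $a$ open cells of $G$. It follows that $\mathbb H(S,N)\ne0$.

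Filter the complex of the pair $(S,N)$ by $|X|$ and order $X$. Then filter by type, listing all traces with $\tau^-=\emptyset$ and $|\tau^0|\le3$. These types have complexity $0$. They determine whether $x$ is enclosed between $x'$ and $x''$. Indeed, $\kappa$ tells whether all lobes at $x$ are attached within $\{x,x',x''\}$, the values of $\omega$ give the total weight for each set of attachments, and a lobe of weight one with two attachments is an edge.

So every level is of the form $\ty\cap\D_k$ with $a>T$. The points that are not enclosed, together with the first point of each maximal string of enclosed points, form a spread set. For one of these types, $\tp(\ty\cap\D_k)\ge t+R$.
\end{proof}

Let $G\notin\D_{j-1}$ have a spread set $X_0$. A \emph{witness} is a pair $(\tau,\phi)$ in which
\begin{itemize}
\item $\tau\colon X_0\to\{-,+\}$ is positive on at least half of $X_0$, and
\item $\phi$ is admissible for $\tau$, has order at most $j$, and has $\operatorname{rank}M(\phi)\ge m_j$.
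\end{itemize}
Then $G\in\D_j$ if and only if $G$ has a witness, and every witness has order exactly $j$. By \eqref{modular}, the witnesses with the same $\tau$ that lie below a given one are closed under minima. So each witness lies above a unique minimal one, which we call \emph{extreme}. The set of extreme witnesses is unaffected by subdivision. It is functorial for collapses outside $\D_{j-1}$, because descent of separations preserves the pointwise ordering.

To count extreme witnesses we use a theorem of Chen, Liu and Lu \cite{CLL}; see also \cite{MR}. Let $u$ be a vertex of a graph and $Y$ a set of other vertices. Consider vertex sets, disjoint from $\{u\}\cup Y$, that separate $u$ from $Y$. Such a set is \emph{important} if it is minimal under inclusion and no such set of equal or smaller size leaves a strictly larger component containing $u$. The theorem states that there are at most $4^j$ important separators of size at most $j$.

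\begin{lemma}\label{count}
The number of extreme witnesses is at most
$$N_j=2^{q_j+3j+1}(3n+R)/m_j+R\,2^R4^j.$$
\end{lemma}

\begin{proof}
We may assume that $X_0$ is the set of all ports, so that $G$ has at most $3n+R$ edges. Let $(\tau,\phi)$ be extreme, with zero set $Z$. It is determined by $\tau$ and $Z$. Call a $Z$-lobe \emph{full} if it is attached to all of $Z$.

Any $m_{j-1}+1$ lobes with the same attachments have a union of rank at least $m_{j-1}$. Since $G\notin\D_{j-1}$, fewer than $q_j$ lobes are not full. For the same reason, each of those that lie in $M(\phi)$ has rank less than $m_{j-1}$. By \eqref{growth} and \eqref{size}, the full lobes in $M(\phi)$ have at least $m_j/2$ edges in total.

Attach a new leaf to each point of $\tau^+$, and let $Y$ be the set of these leaves. Let $u\notin Z$ be a vertex, or the midpoint of an edge, in a full lobe of $M(\phi)$. We claim that $Z$ is important for $u$ and $Y$. Since $\phi$ cannot be lowered, each positive lobe meets $\tau^+\setminus Z$, and each point of $Z$ lies in $\tau^+$ or on a positive lobe. So $Z$ is minimal under inclusion.

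Suppose that another separator of size at most $j$ leaves a component $K$ containing that of $u$ in $G\setminus Z$. Let $\psi$ be negative on $K$, zero on its neighbors, and positive elsewhere. Then $\max(\phi,\psi)$ vanishes on $Z$, so by \eqref{modular} $\min(\phi,\psi)$ is a witness. Thus $\psi\ge\phi$, and $K$ avoids $Z$. This proves the claim.

If $u$ can be chosen in $X_0$, there are at most $R\,2^R4^j$ possibilities for $(u,\tau,Z)$. Otherwise $Z$ also separates each such $u$ from leaves attached to all of $X_0$, and it remains important for this larger set. This holds for at least $m_j/2$ midpoints $u$, so there are at most $2\cdot4^j(3n+R)/m_j$ such sets $Z$. Given $Z$, the function $\tau$ is determined by its values on $Z$ and on the lobes that are not full. This leaves at most $2^{q_j+j}$ choices.
\end{proof}

\begin{proposition}\label{induct}
If $\ty$ is a spread type with $r$ ports and complexity $p$, then
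$$\tp(\ty\cap\D_j)\le c(r+p)+(3kc+1)(N_1+\dots+N_j)\qquad(0\le j\le k).$$
\end{proposition}

\begin{proof}
By induction on $j$, it suffices to bound $\tp$ for $\ty\cap(\D_j\setminus\D_{j-1})$. Apply Lemma \ref{rules}(d) to the simplex whose vertices are the extreme witnesses, and filter by the dimension of its faces. At the cost of a shift of $s-1$ in degree, we are left with graphs carrying $s$ distinct extreme witnesses, where $1\le s\le N_j$. Order these witnesses and filter by their weights.

For any witness $(\tau,\phi)$ with zero set $Z$, define two partial traces on $X_0\cup Z$. Both agree with $\tau$ off $Z$. The first, $\pi_0$, is zero on $Z$. The second, $\pi_1$, is zero on $Z\cap\tau^+$ and negative on the rest of $Z$. If $\psi$ is admissible for $\pi_1$, then $\max(\phi,\psi)$ vanishes on $Z$, and therefore $|\psi|\ge|\min(\phi,\psi)|\ge j$. So $\phi$ is optimal for $\pi_1$, and $\phi_{\pi_1}$ is the extreme witness below $\phi$.

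The proof of Lemma \ref{arcs} now shows that the witnesses above a given extreme one, with the same weight, form a product of disjoint arcs. Order the arcs, mark a point on each, and filter by coincidences. This adds at most $ks$ ports. Each of the $s$ witnesses is now recorded by its function $\tau$ and a set $Z$ of ports. Besides membership in $\ty\setminus\D_{j-1}$, the conditions on the graph are
$$\kappa(\pi_0)=j,\qquad \omega(\pi_0)=\omega(\pi_1),\qquad \operatorname{rank}M_{\pi_0}\ge m_j$$
for each witness, together with distinctness of the extreme witnesses.

Add the traces $\pi_0,\pi_1$ to the list of $\ty$ and filter by type. Each resulting type $\ty'$ refines $\ty$, so it is spread. It has complexity at most $p+2ks$. Distinctness is determined by $\kappa$, since two extreme witnesses with the same $\tau$ coincide exactly when their traces $\pi_1$ have the same least extension. The rank of $M_{\pi_0}$ is unchanged by collapses within $\ty'$, because $M_{\pi_0}$ is a union of $Z$-lobes and an additional lobe would increase $\omega(\pi_0)$.

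So each level gives a direct summand of the complex of $\ty'\setminus\D_{j-1}$. By Lemma \ref{rules}(a),
$$\tp(\ty'\setminus\D_{j-1})\le\max\big(\tp\ty',\ 1+\tp(\ty'\cap\D_{j-1})\big).$$
Corollary \ref{anchored}, applied with $\pi_0$, bounds the first term by $c(r+p+3ks)$. The induction hypothesis bounds the second. Adding the shift $s-1$ gives the result.
\end{proof}

\begin{theorem}\label{large}
Suppose that \eqref{growth} holds and that $m_j\ge3k(3kc+1)2^{q_j+3j+1}/\varepsilon$ for $1\le j\le k$. Then, for graphs without ports, $\tp\D_k\le\varepsilon n+c_1$, where $c_1$ does not depend on $n$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{spread} with Proposition \ref{induct}. The ranks $n<R$ are absorbed into $c_1$.
\end{proof}

\section{Graphs with small cuts}

We now lower $m_1$ and $m_2$ to $1$, by a version of the arguments of \cite{CGV,W2} that takes the large cuts into account. There are no ports in this section. Put $\E_0=\D_k$. For $j=1,2$, let $\E_j$ consist of $\E_{j-1}$ and all graphs having a $j$-cut with both sides of positive rank.

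\begin{lemma}\label{small}
For large $n$ and $j=1,2$, the complex $C(\E_j\setminus\E_{j-1};V)$ is acyclic.
\end{lemma}

\begin{proof}
For a set $A$ of edges, let $\lambda(A)$ be the number of vertices it shares with its complement. This function is submodular. If $G\notin\E_{j-1}$, then $\lambda\ge j$ on all nonempty proper subsets. Call $P$ \emph{small} if $\lambda(P)=j$ and $0<\operatorname{rank}P<m_j$. Every $G\in\E_j\setminus\E_{j-1}$ has a small set, and small sets have bounded size by \eqref{size}.

If two small sets share an edge, their union has $\lambda=j$. Its complement has large rank and $G\notin\D_k$, so the union is small. Thus the maximal small sets are disjoint and form a functorial set. Apply Lemma \ref{rules}(d) to the simplex on this set. Filter by the number of chosen sets and by the number of edges outside them, and order the chosen sets and their boundary vertices.

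Let $P$ be the first set and $x$ its first boundary vertex. By maximality, $x$ has at least two half-edges outside $P$. If it has at least two in $P$, we pull these off $x$ along a new edge, which we add to $P$. If it has only one, on an edge $e=xu$, we collapse $e$. Here $u$ is not a boundary vertex, since $\lambda(P\setminus e)\ge j$. By Lemma \ref{rules}(e), it suffices to show that these operations preserve our conditions. For pulling, this holds because cuts descend along collapses.

For collapsing, we first check that $\lambda\ge j$ in $G/e$. This is clear if $j=1$. If $j=2$, every $\{x,u\}$-lobe other than $e$ contains a path from $x$ to $u$, and hence the second boundary vertex of $P$. So there is only one such lobe, and $G/e$ has no cut vertex.

Now let $A$ be a set of edges of $G/e$. Put $A'=A$ if $A$ is disjoint from $P$, and $A'=A\cup P$ otherwise. By submodularity, $\lambda_G(A')\le\lambda_{G/e}(A)$. Applied to small sets, this shows that the chosen sets stay maximal. Applied to the side of smaller rank in a cut defining $\D_k$, it shows that $G/e\in\D_k$ would imply $G\in\D_k$. Indeed, the other side has rank at least $(n-k)/2$ and loses only boundedly many edges.
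\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose auxiliary values of $m_1,m_2$, and then $m_3,\dots,m_k$, as in Theorem \ref{large}. The complex $\D^{(n)}_V$ of Theorem \ref{main} is $C(\E_2;V)$. By Lemma \ref{small} and Theorem \ref{large}, for large $n$ it has no homology in the degrees $d$ with $d-n+1>\varepsilon n+c_1$. The remaining ranks are absorbed into the constant, since $d\le2n-2$. The long exact sequence of the pair completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tw}]
Take $k=\max(3,w+1)$. A graph of treewidth at most $w$ has branch-width at most $k$ \cite{RS}. It therefore has a $k$-cut with at least a third of the edges on each side. By \eqref{size}, both sides have rank at least $n/9-k$. So for large $n$ the cycle lies in $\D^{(n)}_V$, and Theorem \ref{main} applies.
\end{proof}

\section{Examples}

One might hope to remove all $k$-cuts whose sides contain cycles, and to do so in all degrees. The following examples rule out both hopes.

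\begin{proposition}
\begin{enumerate}
\item In the even complex, for any $k\ge3$ and any $m_1,\dots,m_k$, the quotient map is not injective on $H_{n+1}$ when $n$ is odd and large.
\item There is an absolute constant $\alpha>0$ with the following property. If $m_k\le\alpha k^2$, or if $k\ge5$ and $m_k=1$, then in the odd complex the quotient map is not injective on $H_{2n-2}$ for any large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For odd $n$, the wheel with $n$ spokes represents a nonzero class in the even complex \cite{W1,CGP}. The hub and two nearly opposite vertices of the rim give a $3$-cut with both sides of rank at least $(n-3)/2$. This proves (1).

For (2), consider the coefficient of $N^{n+1}$ in the $\mathfrak{gl}_N$ weight system. It vanishes on nonplanar trivalent graphs and is nonzero on $2$-connected planar ones \cite{BN}. It thus defines a nonzero cycle of top degree supported on planar graphs. It suffices to show that these graphs lie in $\D$.

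A planar trivalent graph has a cycle of length at most $5$, which settles the case $k\ge5$, $m_k=1$. In general, by \cite{Fr}, its edges can be divided into $O(n/s)$ regions, each with $O(s)$ vertices and $O(\sqrt s)$ boundary vertices. Take $s$ to be a small multiple of $k^2$, so that each region is one side of a $k$-cut. For large $k$, estimate \eqref{size} shows that the largest region has rank at least $\alpha k^2$, and its complement has rank $n-O(s)$. Bounded values of $k$ are excluded by decreasing $\alpha$.
\end{proof}

\end{document}
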